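\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\renewcommand\thesubsection{\thesection.\Alph{subsection}}
\renewcommand\theequation{\thetheo}
\def\equat{\refstepcounter{theo}\begin{equation}}
\def\endequat{\end{equation}}

\def\CM{\mathbb{C}}\def\RM{\mathbb{R}}\def\ZM{\mathbb{Z}}
\def\ZC{\mathcal{Z}}\def\YC{\mathcal{Y}}\def\XC{\mathcal{X}}\def\OC{\mathcal{O}}
\def\FC{\mathcal{F}}\def\CC{\mathcal{C}}\def\SC{\mathcal{S}}\def\HC{\mathcal{H}}
\def\Zt{\widetilde{\mathcal{Z}}}\def\Ot{\widetilde{\mathcal{O}}}
\def\Hb{\mathbf{H}}\def\eu{\mathbf{eu}}\def\SL{\mathbf{SL}}
\def\mG{\mathfrak{m}}\def\gG{\mathfrak{g}}\def\SG{\mathfrak{S}}
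\def\slG{\mathfrak{sl}}\def\soG{\mathfrak{so}}\def\spG{\mathfrak{sp}}
\def\mub{\boldsymbol{\mu}}\def\e{\varepsilon}\def\a{\alpha}\def\l{\lambda}
\def\Omin{\overline{\mathcal{O}}_{\min}}\def\Harm{\mathrm{Harm}^3}
\DeclareMathOperator{\Irr}{Irr}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Proj}{Proj}
\def\boite#1{\medskip\begin{center}\fbox{\parbox{0.8\textwidth}{\it #1}}\end{center}\medskip}
\def\finl{~$\blacksquare$}

\begin{document}

\title[Cuspidal points of Calogero-Moser spaces]{On the cuspidal points of the Calogero-Moser spaces associated with Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Etingof and Ginzburg~\cite{EG} have attached a Poisson variety $\ZC_c$, the Calogero-Moser space, to a finite reflection group $W$ and a parameter $c$. By a theorem of Bellamy~\cite{Be1}, all its singularities come from the {\it cuspidal} points (the symplectic leaves of dimension $0$) of the spaces attached to the parabolic subgroups of $W$. The cotangent space at a cuspidal point is a Lie algebra. Bonnaf\'e~\cite[\S5.B]{Bo1} found by computer that it can be $\slG_3$ in type $B_2$ and $\spG_4$ in type $G_2$, and asked what it is in general.

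Two cases have been treated since. For dihedral groups with equal parameters~\cite{Bo2}, the question led to the isolated singularities $\YC(d)$ of~\cite{BBFJLS}, which answered a question of Beauville. In type $B$, where $\ZC_c$ is a quiver variety, the singularities were determined by Bellamy, Maksimau and Schedler~\cite{BMS}. The cuspidal points have also been located in type $D$~\cite{BT} and in types $H_3$ and $F_4$~\cite{BoT}. We prove here the following result (the varieties which occur are defined in Section~\ref{sec:cones}).

\begin{main}
Let $W$ be an irreducible finite Coxeter group and let $c\neq0$. Then $\ZC_c$ has at most one cuspidal point, and it has one exactly in the cases of Table~\ref{table}. The singularity at this point, its Lie algebra, and whether it is isolated, are as shown there.
\end{main}

\begin{table}[ht]
\small\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|}
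\hline
$W$ & Parameters & Singularity & Lie algebra & Isolated\\
\hline\hline
$B_n$, $n=k(k+m)\ge2$ & $b=\pm ma$ & $\OC(k,2k+m)$ & $\slG_{2k+m}$ & iff $k=1$\\ \hline
$D_4$ & & $\Omin(\soG_7)$ & $\soG_7$ & yes\\ \hline
$D_n$, $n=k^2\ge9$ & & $\Ot(k)$ & $\slG_{2k}\ltimes\Lambda^k\CM^{2k}$ & no\\ \hline
$I_2(d)$, $d\ge5$ & $a^2=b^2$ & $\YC(d)$ & $\slG_2\ltimes S^d\CM^2$ & yes\\ \hline
$G_2$ & $a^2\neq b^2$ & $\CM^4/\mub_2$ & $\spG_4$ & yes\\ \hline
$I_2(d)$, $d\ge8$ even & $a^2\neq b^2$ & $\YC(d/2)/\mub_2$ & $\slG_2\ltimes S^d\CM^2$ & yes\\ \hline
$H_3$ & & $\CM^6/\mub_2$ & $\spG_6$ & yes\\ \hline
$E_7$ & & $\CM^{14}/\mub_2$ & $\spG_{14}$ & yes\\ \hline
$F_4$ & $ab(a^2-b^2)\neq0$ & $\XC$ & $\soG_5\ltimes\Harm$ & yes\\ \hline
$F_4$ & $ab=0$ & $\Omin(\soG_7)/\SG_3$ & $\soG_5\ltimes\Harm$ & no\\ \hline
$F_4$ & $a^2=b^2$ & & not simple & no\\ \hline
$H_4$, $E_6$, $E_8$ & & & not simple & no\\ \hline
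\end{tabular}
\medskip
\caption{Cuspidal points. Here $k\ge1$ and $m\ge0$ are integers, and the second factor of each semidirect product is abelian.}\label{table}
\end{table}

The first and fourth rows, and the Lie algebra in type $G_2$, are the known results recalled above. The theorem has the following consequences.
\begin{itemize}
\item The isolated singularities of the Calogero-Moser spaces of all irreducible finite Coxeter groups are classified, for all parameters. So are the cuspidal points whose Lie algebra is simple, as in Bonnaf\'e's two examples.
\item The exceptional characters of degree $4$ in type $H_3$ and of degree $512$ in type $E_7$ correspond to orbifold points $\CM^{2n}/\mub_2$.
\item The generic Calogero-Moser space of type $F_4$ has a single singular point. It is the Hamiltonian reduction $\XC$ of a binary cubic and five linear forms. Like $\YC(d)$ for $d\ge5$, it is locally simply connected and is not a minimal nilpotent orbit closure.
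\end{itemize}
We do not answer Bonnaf\'e's question in the four cases of the last two rows. There we only prove that the cuspidal point exists and is unique, that it is not an isolated singularity, and that its Lie algebra is not simple.

The proofs use no computer, and no equations of $\ZC_c$ beyond rank $2$. In types $H_3$ and $E_7$ we use that the Cherednik algebra has finite global dimension. In type $F_4$ we let one parameter tend to $0$, which reduces the problem to the action of triality in type $D_4$.

\bigskip

\noindent{\bf Notation.---} We fix a Euclidean space $V_\RM$ of dimension $n$, with complexification $V$, and a finite reflection group $W$ of $V_\RM$ such that $V^W=0$. Sums over $s$ run over the reflections of $W$. We denote by $\a_s$ and $\a_s^\vee$ the positive root and coroot of $s$, and by $\e$ the sign character. Let $\CC$ be the space of class functions on the set of reflections. If there are two classes, the values of $c\in\CC$ are denoted by $a$ and $b$ (in type $B_n$, $b$ is the value on sign changes). If there is one class, then $a=b$.

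Two pointed Poisson varieties are {\it equivalent} if their completed local rings are isomorphic as Poisson algebras. The analytic germs are then isomorphic, by Artin approximation. A cone is always pointed at its vertex. The Lie algebra of a Poisson maximal ideal $\mG$ is $\mG/\mG^2$.

\section{Calogero-Moser spaces}

This section collects known facts. Unless another reference is given, they can be found in~\cite{EG}, \cite{Go} and~\cite{BR}.

\subsection{Definition}\label{sub:def}
The rational Cherednik algebra $\Hb_c$ at $t=0$ is generated by $\CM[V]$, $\CM[V^*]$ and $W$, with the relations of the two semidirect products and
$$[y,x]=-\sum_s c_s\langle y,\a_s\rangle\langle\a_s^\vee,x\rangle\,s\qquad(y\in V,\ x\in V^*).$$
Let $Z_c$ be its centre and let $\ZC_c=\ZC_c(W)=\Spec Z_c$. These varieties form a flat family $\ZC\to\CC$. They have dimension $2n$ and symplectic singularities. Let $e$ and $e_\e$ be the trivial and sign idempotents of $\CM W$. Then $Z_c\simeq e\Hb_ce$, the $Z_c$-module $\Hb_ce$ is maximal Cohen-Macaulay, its generic fibre is the regular representation of $W$, and
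\equat\label{eq:end}
\text{\it $\Hb_c=\End_{Z_c}(\Hb_ce)$ has global dimension $2n$.}
\endequat

Since $V\oplus V^*\simeq V\otimes\CM^2$, the group $\SL_2$ acts on $\Hb_c$, fixing $W$. Its action on $\ZC_c$ is Hamiltonian. The components of the moment map are the two quadratic forms $q\in\CM[V^*]^W$, $Q\in\CM[V]^W$ and the Euler element $\eu$. We denote by $T$ the diagonal torus of $\SL_2$; it defines the usual $\ZM$-grading.

\subsection{Families}\label{sub:fam}
If $\chi\in\Irr(W)$ is afforded by $E_\chi$, let $\Delta(\chi)=\Hb_c\otimes_{\CM[V^*]\rtimes W}E_\chi$. The elements of degree $0$ of $Z_c$ act on $\Delta(\chi)$ by evaluation at a $T$-fixed point $z_\chi$, and $z_\chi$ lies in the closure of the $T$-orbit of every point of the support of $\Delta(\chi)$. The map $\chi\mapsto z_\chi$ is onto $\ZC_c^T$, and its fibres are the {\it Calogero-Moser $c$-families}. The number of simple $\Hb_c$-modules supported at $z_\chi$ is the cardinality of the family of $\chi$. It is equal to $1$ if and only if $z_\chi$ is smooth. Finally, $q$ and $Q$ vanish at $z_\chi$, and
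\equat\label{eq:euler}
\eu(z_\chi)=0\quad\Longleftrightarrow\quad\sum_sc_s\chi(s)=0.
\endequat
A cuspidal point is fixed by $\SL_2$, so it is one of the $z_\chi$ and $\eu$ vanishes there. It is singular if $W\neq1$. An isolated singular point is cuspidal.

\subsection{Parabolic subgroups}
Let $W'$ be a parabolic subgroup and write $V=V'\oplus V^{W'}$. The space $\ZC_c(W')$ is formed with $V'$ and the restriction of $c$.

\begin{theo}[{\cite{Be1}, based on~\cite{BE}}]\label{theo:bellamy}
Let $z\in\ZC_c$. There exist a parabolic subgroup $W'$ and a cuspidal point $z'\in\ZC_c(W')$ such that the leaf of $z$ has dimension $2\dim V^{W'}$ and transverse singularity $(\ZC_c(W'),z')$. The points $z$ and $z'$ support the same number of simple modules.
\end{theo}

The Calogero-Moser space of a product is the product of the Calogero-Moser spaces. In type $A$ it is smooth if $c\neq0$. Therefore
\equat\label{eq:codim2}
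\text{\it if $c$ vanishes nowhere, then $\ZC_c$ has no leaf of codimension $2$.}
\endequat

\subsection{Vanishing parameters}
Assume that $c$ vanishes outside a normal reflection subgroup $W'$ of rank $n$. The isomorphism $Z_c\simeq e\Hb_ce$ then gives
\equat\label{eq:quotient}
\ZC_c(W)=\ZC_c(W')\big/(W/W').
\endequat
The action of $W/W'$ is faithful and Poisson, and it commutes with $\SL_2$.

\section{Some conical singularities}\label{sec:cones}

All the cones of this section are graded so that the Poisson bracket has weight $-2$. We denote by $\Omin(\gG)$ the closure of the minimal nilpotent orbit of a simple Lie algebra $\gG$. Recall that $\CM^{2n}/\mub_2=\Omin(\spG_{2n})$. The Lie algebra at the vertex of any non-zero nilpotent orbit closure of $\gG$ is $\gG$.

\subsection{Matrices of square zero}
For $2k\le N$, let $\OC(k,N)$ be the variety of $A\in\slG_N$ such that $A^2=0$ and $\mathrm{rk}\,A\le k$. Its leaves are given by the rank, so its singularity is isolated only for $k=1$. The open orbit of $\OC(k,2k)$ has fundamental group $\ZM/2\ZM$. We denote by $\Ot(k)$ the normalization of $\OC(k,2k)$ in the universal cover of this orbit.

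\begin{prop}\label{prop:cover}
We have $\Ot(2)=\Omin(\soG_7)$. If $k\ge3$, then the singularity of $\Ot(k)$ is not isolated and its Lie algebra is $\slG_{2k}\ltimes\Lambda^k\CM^{2k}$.
\end{prop}

\begin{proof}
The first statement is the shared orbit of the pair $\slG_4=\soG_6\subset\soG_7$ in~\cite{BK}. Assume that $k\ge3$ and set $E=\CM^{2k}$. If $A$ is in the open orbit, then its kernel and its image coincide. So, under the identification $\End(\Lambda^kE)=\Lambda^kE\otimes\Lambda^kE$, we have $\Lambda^kA=\xi\otimes\xi$ for some $\xi\neq0$, unique up to sign.

Let $U$ be a maximal unipotent subgroup of $\SL_{2k}$. Then $\CM[\OC(k,2k)]^U$ is the polynomial algebra on the corner minors $f_1,\dots,f_k$ (see~\cite{Pa}), and $f_k=\pm\xi_0^2$ for a coordinate $\xi_0$ of $\xi$. As $f_k$ is not a square, the pairs $(A,\xi)$ form the connected double cover. The algebra $\CM[\Ot(k)]^U$ is the integral closure of $\CM[f_1,\dots,f_k]$ in the quadratic extension generated by $\xi_0$, that is, $\CM[f_1,\dots,f_{k-1},\xi_0]$.

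Hence $\CM[\Ot(k)]$ is generated by the entries of $A$, which are even for the covering involution and of weight $2$, and by the coordinates of $\xi$, which are odd and of weight $k$. They give a basis of $\mG/\mG^2$. The bracket of two coordinates of $\xi$ is even and of weight $2k-2>2$, so it lies in $\mG^2$.

Finally, the transverse singularity of $\OC(k,2k)$ at a matrix of rank $k-2$ is $\OC(2,4)$. Above such a matrix, that of $\Ot(k)$ is $\OC(2,4)$ or $\Ot(2)$, and both are singular.
\end{proof}

\subsection{Dihedral singularities}\label{sub:yd}
We recall the following from~\cite{BBFJLS} and~\cite{Bo2}. For $d\ge3$, the cone $\YC(d)$ has dimension $4$ and is smooth outside its vertex. Its algebra of functions is generated by $q$, $\eu$, $Q$, which have weight $2$ and span $\slG_2$, and by $b_0,\dots,b_d$, which have weight $d-2$ and span $S^d\CM^2$. The minors $b_{i-1}b_{j+1}-b_ib_j$ are polynomials in $q$, $\eu$, $Q$, the first one being $\pm q^{d-2}$. We have $\YC(3)=\CM^4$.

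Let $W$ be of type $I_2(d)$, with $a=b\neq0$. At its unique $T$-fixed point where $\eu=0$, the variety $\ZC_c$ is equivalent to $\YC(d)$. The equivalence divides the generators $\mathbf{a}_i$ of~\cite{Bo1} by an invertible power series in $\eu^2-4qQ$.

Let $\mub_2$ act on $\YC(d)$ by changing the sign of the $b_i$. The fixed locus is $\SL_2$-stable and $q$ vanishes on it, so it is reduced to the vertex.

\begin{prop}\label{prop:yd}
If $d\ge4$, then the Lie algebra of $\YC(d)/\mub_2$ is $\slG_2\ltimes S^{2d}\CM^2$.
\end{prop}

\begin{proof}
The invariants are generated by $\slG_2$ and the products $b_ib_j$, of weight $2d-4\ge4$. The minors lie in $\mG^2$, so $\mG/\mG^2$ is a quotient of $\slG_2\oplus S^{2d}\CM^2$. The first summand survives because of its weight, and the second because the variety has dimension $4$. The bracket of two elements of the second summand has weight $4d-10>2d-4$, so it lies in $\mG^2$.
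\end{proof}

\subsection{A binary cubic and five linear forms}\label{sub:cubic}
Let $M$ be an affine Poisson variety with a Hamiltonian action of $\SL_2$. We view its moment map $\mu_M$ as a binary quadratic form. We view a point of the symplectic space $\CM^2\otimes\CM^5$ as five binary linear forms $u_1,\dots,u_5$, and we set
$$X(M)=\{(m,u)\in M\times(\CM^2\otimes\CM^5)~|~\mu_M(m)+u_1^2+\cdots+u_5^2=0\}/\!\!/\SL_2.$$
This Hamiltonian reduction carries a Hamiltonian action of $\mathbf{SO}_5$. We put
$$\XC=X(S^3\CM^2),\qquad X_0=X(\ZC_0(\SG_3))\qquad\text{and}\qquad X_1=X(\ZC_1(\SG_3)).$$
The Hamiltonian reduction of $\CM^2\otimes\CM^7$ by $\SL_2$ is $\Omin(\soG_7)$ (see~\cite{KP}). So
\equat\label{eq:x0}
X_0=\Omin(\soG_7)/\SG_3,
\endequat
where $\SG_3$ acts on $\CM^7$ as the sum of its reflection representation and five trivial ones.

On $S^3\CM^2$, the moment map is a non-zero multiple of the Hessian $H=(F,F)_2$ of the cubic $F$; here $(~,~)_i$ denotes the $i$-th transvectant. In these terms, the presentation of~\cite[\S8.A]{Bo1} reads as follows. The algebra of functions on $M=\ZC_a(\SG_3)$ is generated by $\mu_M$ and by the coefficients of a binary cubic $F$, and the relations are, up to normalization,
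\equat\label{eq:a2}
(F,\mu_M)_2=0\qquad\text{and}\qquad H=(\eu^2-4qQ-9a^2)\,\mu_M.
\endequat
We denote by $\Harm$ the simple $\soG_5$-module of harmonic cubics, of dimension $30$.

\begin{prop}\label{prop:cubic}
The following hold.
\begin{itemize}
\item[(a)] The cone $\XC$ has dimension $8$ and is smooth outside its vertex.
\item[(b)] The Lie algebras of $\XC$ and of $X_0$ are isomorphic to $\soG_5\ltimes\Harm$.
\item[(c)] The variety $X_1$ has exactly one singular point, where it is equivalent to $\XC$.
\end{itemize}
\end{prop}

\begin{proof}
Let $M$ be $S^3\CM^2$ or $\ZC_1(\SG_3)$; both are smooth. Take a closed orbit in the zero fibre of the moment map, and a point $(m,u)$ on it. If $u\neq0$, then its stabilizer is unipotent and reductive, hence trivial, and $X(M)$ is smooth of dimension $8$ at the corresponding point. If $u=0$, then $\mu_M=0$. So $H=0$ and $F$ is a cube, and $F=0$ because the orbit is closed. Free closed orbits exist (take $F=0$, $\mu_M=0$ and $u$ of rank $2$), so (a) follows.

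By~\eqref{eq:a2}, the tangent space to $\ZC_1(\SG_3)$ at the point $F=0$, $\mu_M=0$ is $S^3\CM^2$. The equivariant formal Darboux theorem shows that $X_1$ is equivalent to $\XC$ at the remaining point. This gives (c), since $\XC$ is singular by (b).

Let us prove (b). In both cases, we can eliminate $\mu_M=-\sum u_k^2$. The covariants of a binary cubic are generated by $F$, $H$, $(F,H)_1$ and $(H,H)_2$. So the algebra of functions is generated by the determinants $[u_i,u_j]$ and by the polarizations of these four covariants, evaluated on the $u_i$.

Now $H$ is the product of $\sum u_k^2$ by an invariant. Substituting this, we see that the generators coming from $H$, $(F,H)_1$ and $(H,H)_2$ lie in $\mG^2$. Moreover $(F,\mu_M)_2=0$ (for $S^3\CM^2$, this is the identity $(F,H)_2=0$), that is, $\sum_kF(u_k,u_k,u_i)=0$. Therefore $\mG/\mG^2$ is a quotient of $\soG_5\oplus\Harm$, the two summands being spanned by the $[u_i,u_j]$ and the $F(u_i,u_j,u_k)$.

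The first summand is the moment map of $\mathbf{SO}_5$. It has the lowest weight, so it survives. So does the second, for otherwise the variety would embed in the cone over the Grassmannian of planes in $\CM^5$, which has dimension $7$. The second summand has weight $w=4$ for $\XC$ and $w=6$ for $X_0$. As $2w-2>w$, it is abelian.
\end{proof}

\begin{rema}\label{rem:pi1}
For $M=S^3\CM^2$, the zero fibre of the moment map is a contractible complete intersection of dimension $11$. Its unstable points are those for which the $u_i$ are multiples of a linear form whose square divides $F$; they form a subvariety of dimension $7$. The complement is smooth, so the zero fibre and $\XC$ are normal. This complement is simply connected by the Lefschetz theorem for complete intersections~\cite{HL}, and it is an $\SL_2$-bundle over $\XC\setminus\{0\}$. So $\XC$ is locally simply connected.\finl
\end{rema}

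\section{Variation of the parameter}

\subsection{Families of symplectic forms}
We start with a version of Moser's argument.

\begin{lem}\label{lem:moser}
Let $X$ be a conical symplectic singularity whose only singular point is the vertex. Let $(\omega_t)$ be a holomorphic family of symplectic forms on a punctured neighbourhood of the vertex, with $t$ in a disc. Then the germs $(X,\omega_t)$ are all equivalent.
\end{lem}

\begin{proof}
A holomorphic $2$-form on $X\setminus\{0\}$ extends to the weighted blow-up of the vertex~\cite{GKKP}. So if it is homogeneous and non-zero, its weight is non-negative. The weight is not $0$, because the exceptional divisor is a Fano orbifold and has no non-zero holomorphic $2$-form.

Thus $\partial_t\omega_t=\sum_{k>0}\beta_{t,k}$, with $\beta_{t,k}$ closed of weight $k$. If $\xi$ is the Euler vector field, then $\gamma_t=\sum_k\iota_\xi\beta_{t,k}/k$ is a primitive of $\partial_t\omega_t$. The vector field $\eta_t$ defined by $\iota_{\eta_t}\omega_t=-\gamma_t$ extends to the vertex by normality, and it vanishes there because this is an isolated singular point. Its flow gives the equivalences.
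\end{proof}

\subsection{Simultaneous terminalization}\label{sub:term}
We use the following results of Namikawa~\cite{Na1,Na2} (see also~\cite{Lo}). Let $X$ be a conical symplectic singularity and let $\widetilde X\to X$ be a $\mathbb{Q}$-factorial terminalization. Then $\widetilde X$ has a universal graded Poisson deformation $(\widetilde X_\l)$, over the vector space $H^2(\widetilde X^{\mathrm{reg}},\CM)$. This space is the sum of $H^2(X^{\mathrm{reg}},\CM)$ and of one term for each leaf of codimension $2$, which is a line if the transverse singularity has type $A_1$. Moreover:
\begin{itemize}
\item[(N1)] Each $\widetilde X_\l$ is terminal, and is projective, birational and crepant over its affinization. It is affine if $\l$ avoids finitely many linear hyperplanes.
\item[(N2)] Every filtered Poisson deformation of $X$ is the affinization of some $\widetilde X_\l$.
\item[(N3)] Near each point of the total space, the family is analytically a product.
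\end{itemize}
For $X=\ZC_0$, the family of affinizations is $\ZC\to\CC$ (see~\cite{Be2,BST}). We denote by $\pi:\Zt\to\ZC$ the resulting morphism, which is projective and $T$-equivariant. A {\it generic family} is a $c$-family for generic $c$. Parts (a) and (b) of the next proposition follow the argument of~\cite{BST}.

\begin{prop}\label{prop:sections}
The following hold.
\begin{itemize}
\item[(a)] The set $\Zt^T$ is a disjoint union of sections $\sigma_\FC:\CC\to\Zt$, indexed by the generic families, and $\pi(\sigma_\FC(c))=z_\chi$ for $\chi\in\FC$. The family of germs $(\Zt_c,\sigma_\FC(c))$ is locally trivial over $\CC$.
\item[(b)] If $\FC$ is also a $c$-family, then $\Zt_c\to\ZC_c$ is an isomorphism near $\sigma_\FC(c)$.
\item[(c)] If $(\Zt_c,\sigma_\FC(c))$ is equivalent to an isolated conical singularity for one value of $c$, then it is equivalent to the same singularity for all $c$.
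\item[(d)] If $c$ is generic, then some positive reflexive power of the $Z_c$-module $e_\e\Hb_ce$ is free at every $T$-fixed point.
\end{itemize}
\end{prop}

\begin{proof}
By (N3), the constant vector fields on $\CC$ lift to a neighbourhood of any $T$-fixed point. The components of degree $0$ of these lifts are still lifts, and their flows give a local trivialization which preserves $\Zt^T$. As $\Zt^T\to\CC$ is proper and generically finite, it is a finite covering, hence a trivial one. This proves (a).

Under the hypothesis of (b), the fibre of $\pi$ through $\sigma_\FC(c)$ is a connected projective variety with a linearized $T$-action and a single fixed point. So it is a point, and (b) follows from Zariski's Main Theorem. Part (c) follows from (a) and Lemma~\ref{lem:moser}.

Let us prove (d). The modules $e_\e\Hb_ce$ form a sheaf of rank $1$ on $\ZC$. Its reflexive pull-back to $\Zt$ is a line bundle on the smooth locus. Let $U_c$ be the smooth locus of a small Stein neighbourhood of $\sigma_\FC(c)$ in $\Zt_c$. Since $\Zt_0$ is $\mathbb{Q}$-factorial, the Chern class of this line bundle is torsion in $H^2(U_0,\ZM)$. By (a), it is torsion in $H^2(U_c,\ZM)$ for every $c$. Finally, $\Zt_c$ is Cohen-Macaulay and its singular locus has codimension at least $4$. So $H^1(U_c,\OC)=0$, and $\mathrm{Pic}(U_c)$ embeds in $H^2(U_c,\ZM)$.
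\end{proof}

\section{Families and closures of leaves}

\subsection{Rigid characters}
A character $\rho\in\Irr(W)$ is {\it rigid} if $E_\rho$ becomes an $\Hb_c$-module when $V$ and $V^*$ act by $0$. The point $z_\rho$ is then cuspidal~\cite{BT}.

\begin{prop}\label{prop:rigid}
Let $\rho$ be a rigid character of a parabolic subgroup $W'$ and let $\chi\in\Irr(W)$. Assume that
$$\sum_{w\in W'}\chi(w)\rho(w)\det\nolimits_{V'}(1-w)\neq0.$$
Then $z_\chi$ lies in the closure of a leaf of dimension $2\dim V^{W'}$. If $W'=W$, then $z_\chi=z_\rho$.
\end{prop}

\begin{proof}
View $N'=E_\rho\otimes S(V^{W'})$ as a module over the Cherednik algebra of $(W',V)$, with $V^*$ and $V'$ acting by $0$. Choose a point of $V$ with stabilizer $W'$. The isomorphism of completed algebras at this point~\cite{BE,Be1} turns $N=\CM W\otimes_{\CM W'}N'$ into an $\Hb_c$-module. As $z_\rho$ is cuspidal, the support of $N$ is contained in leaves of dimension $2\dim V^{W'}$.

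Under this isomorphism, $y\in V$ acts on $N$ as on the induced $S(V)\rtimes W$-module, up to a term which preserves the degree in $S(V^{W'})$. So $N$ has a good filtration whose graded module is this induced module. The spaces
$$\Ext^i_{\Hb_c}(\Delta(\chi),N)=\Ext^i_{S(V)\rtimes W}(E_\chi,N)$$
are therefore finite dimensional, and their Euler characteristic can be computed on the graded module. The Koszul complex gives $\pm\sum_i(-1)^i\langle\chi,\rho\otimes\Lambda^iV'\rangle_{W'}$, which is non-zero by assumption. Hence the supports of $\Delta(\chi)$ and $N$ meet. We conclude by~\S\ref{sub:fam}, since the leaves are $T$-stable.
\end{proof}

\subsection{Equal parameters}
We need to know that the singular $T$-fixed point with $\eu=0$ is unique in the exceptional types. This follows from the next proposition, which is one inclusion in the conjecture of Gordon and Martino~\cite{GM}. We include a proof because the published verifications (see~\cite{BR,BoT}) do not cover $H_4$, $E_6$, $E_7$ and $E_8$. It combines the Gaudin operators of~\cite{BR}, asymptotics of the kind studied in~\cite{RJ}, and the adiabatic theorem. A similar limit is used for crystals in~\cite{Xu}.

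\begin{prop}\label{prop:lusztig}
If $c$ is constant and non-zero, then every Calogero-Moser $c$-family is a union of Lusztig families.
\end{prop}

\begin{proof}
After rescaling, $c=-1$. Let $\FC$ be a $c$-family and let $e_\FC$ be the corresponding central idempotent of $\CM W$. Identify $V$ with $V^*$ and let $C$ be the open fundamental chamber. Choose $p$, $\l\in C$ such that the numbers $\langle p,w\l\rangle$ are distinct. We make $W$ an orthonormal basis of $\CM W$ and define the operators
$$\Lambda_y:w\longmapsto\langle y,w\l\rangle w,\qquad\Omega=\sum_ss\qquad\text{and}\qquad A(r)=r\Lambda_p+\Omega.$$

\medskip\noindent{\it First step: eigenvectors.}
The matrices $A(r)$, for $r\in\RM$, are real symmetric. By Rellich's theorem~\cite[Chapter~II, \S6]{Ka}, they have a real orthonormal eigenbasis $(u_w(r))_{w\in W}$ which is analytic in $r$. It is also analytic in $1/r$ near $+\infty$, and we may assume that $u_w(+\infty)=w$. The eigenvalues satisfy $\mu_w(r)=r\langle p,w\l\rangle+O(1/r)$, so they are distinct analytic functions. We claim that, for some subset $\Gamma$ of $W$,
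$$e_\FC\,\CM W=\bigoplus_{w\in\Gamma}\CM\,u_w(0).\leqno{(\clubsuit)}$$

Indeed, $Z_c$ acts on $\CM_p\otimes_{\CM[V]}\Hb_c\otimes_{\CM[V^*]}\CM_{r\l}=\CM W$, polynomially in $r$. The element $p+\sum_s\a_s(p)\a_s^{-1}s$ of the localized algebra commutes with $\CM[V]$ and acts on this space by $A(r)$. So $Z_c$ commutes with $A(r)$. Choose $f\in Z_c$ of degree $0$ whose value at $z_\chi$ is $1$ if $\chi\in\FC$ and $0$ otherwise. At $r=0$, it acts by $e_\FC$. For small $r$, its spectral projection for the eigenvalues near $1$ is continuous in $r$ and commutes with $A(r)$. As $A(r)$ has simple spectrum for small $r>0$, this proves $(\clubsuit)$.

\medskip\noindent{\it Second step: monodromy.}
Let $t>0$, and let $\SC$ be the space of solutions $\Phi:C\to\CM W$ of the flat, $W$-equivariant Knizhnik-Zamolodchikov system
$$\partial_y\Phi(x)=it\Bigl(\Lambda_y+\sum_s\frac{\a_s(y)}{\a_s(x)}\,s\Bigr)\Phi(x)\qquad(y\in V).$$
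The norm of a solution is constant on $C$, so $\SC$ is a Hilbert space. For a simple reflection $s$, set $(T_s\Phi)(x)=s\Phi(sx)$, where $\Phi$ is continued past the wall of $s$ through $\mathrm{Im}\,\a_s>0$. As usual, this is an action of the Hecke algebra $\HC_v$, with $(T_s-v)(T_s+v^{-1})=0$ and $v=e^{-\pi t}$.

The limit $\Phi^0(x)=\lim_{r\to0}r^{-it\Omega}\Phi(rx)$ exists, locally uniformly on the universal cover of the complement of the complex walls. As $\Omega$ is central, the map $\Phi\mapsto\Phi^0$ is an isomorphism of $\HC_v$-modules onto the solutions of the system for $\l=0$. Consequently, $\SC_\FC=\{\Phi~|~\Phi^0(p)\in e_\FC\CM W\}$ is the sum of the isotypic components of $\SC$ for the deformations $\chi_v$ of the characters $\chi\in\FC$.

Now let $y$ be either $p$ or a generic point of the wall of $C$ fixed by a simple reflection $s$. The function $e^{-itR\Lambda_y}\Phi(x+Ry)$ of $R$ satisfies a linear equation whose non-zero coefficients are of the form $it\,\a(y)e^{i\kappa R}/\a(x+Ry)$, where $\a(y)\neq0$ and $\kappa\in\RM\setminus\{0\}$. An integration by parts shows that it has a limit $\Phi^y(x)$ as $R\to+\infty$, locally uniformly in the complex variable $x$. It also shows that, for $x\in C$,
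$$\Phi^y(x)-\Phi(x)=O\bigl(\max\nolimits_{\a(y)>0}\a(x)^{-1}\bigr).$$
The function $\Phi^y$ solves the system in which only the reflections fixing $y$ are kept. Taking $y=p$, we obtain an orthonormal basis $(\Phi_w)$ of $\SC$ such that $\Phi_w^p(x)=e^{it\Lambda_x}w$.

Take $y$ on the wall of $s$, and assume that $sw>w$. The map $\Phi\mapsto\Phi^y$ commutes with $T_s$ and preserves the asymptotics along $\RM_{>0}\,p$. In the variable $\zeta=\a_s(x)$, and up to an exponential factor in the directions of the wall, $\Phi^y_w$ is the solution of
$$\Psi'=it\begin{pmatrix}k&1/\zeta\\1/\zeta&-k\end{pmatrix}\Psi,\qquad k=\tfrac12\langle\a_s^\vee,w\l\rangle>0,$$
with values in $\CM w\oplus\CM sw$, which is asymptotic to $e^{itk\zeta}w$ as $\zeta\to+\infty$. This is the recessive solution in the upper half-plane, so the same asymptotics hold for $0\le\arg\zeta\le\pi$. Hence $s\Psi(-\zeta)\sim e^{-itk\zeta}sw$, that is, $T_s\Phi_w=\Phi_{sw}$. We have proved that
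$$\text{\it $T_w\mapsto\Phi_w$ is an isomorphism of $\HC_v$-modules $\HC_v\to\SC$.}\leqno{(\diamondsuit)}$$

\medskip\noindent{\it Third step: the limit $t\to\infty$.}
Write $\Phi(rp)=\sum_wb_w(r)e^{it\theta_w(r)}u_w(r)$, where $\theta_w'=\mu_w/r$. Then $b'=-K_tb$, where
$$K_t(r)_{w,w'}=\langle u_w,u_{w'}'\rangle\,e^{it(\theta_{w'}-\theta_w)}.$$
The diagonal entries vanish. The others have an integrable modulus on $(0,\infty)$, independent of $t$, and their phases have finitely many critical points. By the Riemann-Lebesgue lemma, $\delta_t=\sup_r\|\int_0^rK_t\|$ tends to $0$. An integration by parts gives
$$\|b(\infty)-b(0)\|\le\delta_t\,(1+\|K_t\|_{L^1})\,\|b(0)\|.$$
Up to factors of modulus $1$, the $b_w(0)$ are the coordinates of $\Phi^0(p)$ in the basis $(u_w(0))$, and the $b_w(\infty)$ are those of $\Phi$ in the basis $(\Phi_w)$. By $(\clubsuit)$, the squared norm of the projection of $\Phi_w$ on $\SC_\FC$ therefore tends to $1$ if $w\in\Gamma$, and to $0$ otherwise.

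\medskip\noindent{\it Conclusion.}
Let $\mathbf{s}_\chi$ be the Schur element of $\chi_v$. By $(\diamondsuit)$, the squared norm of the $\chi_v$-component of $\Phi_w$ is
$$\frac{\chi_v(T_wT_{w^{-1}})}{\mathbf{s}_\chi}\ \ge\ \frac{\chi_v(T_w)^2}{\chi(1)\,\mathbf{s}_\chi}.$$
As $v\to0$, the right-hand side tends to a positive multiple of $c_{w,\chi}^2$, where $c_{w,\chi}$ is Lusztig's leading coefficient. So if $c_{w,\chi}\neq0$, then $\chi\in\FC$ if and only if $w\in\Gamma$. If $w$ is a distinguished involution, the characters $\chi$ such that $c_{w,\chi}\neq0$ are the constituents of a left cell character, and every left cell character arises in this way~\cite[Chapter~21]{Lu}. These sets of constituents generate the partition into Lusztig families, and the result follows.
\end{proof}

\begin{coro}\label{coro:unique}
Let $c\neq0$ be constant and let $W$ be of type $D_4$, $F_4$, $H_3$, $H_4$, $E_6$ or $E_7$. Then $\ZC_c$ has a unique $T$-fixed point with $\eu=0$. Its family has $3$, $11$, $2$, $16$, $5$ or $2$ elements respectively. In type $E_8$, there is a unique singular $T$-fixed point with $\eu=0$; its family contains $\Lambda^4V$ and has at least $17$ elements.
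\end{coro}

\begin{proof}
By the tables of~\cite{GP}, the characters vanishing on the reflections (in type $F_4$, those with $\sum_s\chi(s)=0$) form one Lusztig family of the stated size, except in type $E_8$. There they are the $17$ members of the family of $\Lambda^4V$ and the character $2100_y$. It remains to apply~\eqref{eq:euler} and Proposition~\ref{prop:lusztig}.
\end{proof}

\section{The infinite series}

There is nothing to prove in type $A$, where $\ZC_c$ is smooth.

\subsection{The type $B_n$}\label{sub:b}
Let $n\ge2$. If $a=0$ and $b\neq0$, then by~\eqref{eq:quotient} the variety $\ZC_c$ is the $n$-th symmetric power of a smooth surface, and it has no cuspidal point. If $a\neq0$, the following is proved in~\cite{BT} and~\cite{BMS}. The variety $\ZC_c$ is smooth unless $b=\pm ma$ for an integer $m\ge0$. In that case its leaves $\mathcal{L}_k$ are indexed by the integers $k\ge0$ such that $k(k+m)\le n$, and their closures form a chain. The leaf $\mathcal{L}_k$ has codimension $2k(k+m)$ and transverse singularity $\OC(k,2k+m)$. This is the first row of Table~\ref{table}.

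\subsection{The type $D_n$}

\begin{theo}\label{theo:d}
Let $W$ be of type $D_n$, with $n\ge4$, and let $c\neq0$. Then $\ZC_c$ has a cuspidal point if and only if $n=k^2$ for some $k$. This point is unique, and the singularity there is equivalent to $\Ot(k)$.
\end{theo}

\begin{proof}
By~\eqref{eq:quotient}, the space of type $B_n$ with $b=0$ is the quotient of $\ZC_c$ by a Poisson involution. The image of a cuspidal point is cuspidal, so it can only exist if $n=k^2$, and it then lies over the point $\mathcal{L}_k$.

Assume that $n=k^2$. The quotient is singular along $\mathcal{L}_1$, whereas $\ZC_c$ is smooth in codimension $2$ by~\eqref{eq:codim2}. So the branch locus contains $\mathcal{L}_1$, and hence $\mathcal{L}_k$. Thus $\mathcal{L}_k$ has a single preimage $z$, and the germ $(\ZC_c,z)$ is a normal connected double cover of the germ of $\OC(k,2k)$. It is \'etale over the smooth locus, because a symplectic involution fixes no divisor. There is only one such cover, namely $\Ot(k)$. In particular, $z$ is cuspidal.
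\end{proof}

With Proposition~\ref{prop:cover}, this gives the second and third rows of Table~\ref{table}.

\subsection{The type $I_2(d)$}
Let $d\ge5$. There is always exactly one cuspidal point, namely the $T$-fixed point $z$ with $\eu=0$ (see~\cite[\S5]{Bo1}). Twisting by a linear character changes $b$ into $-b$, so the case $a^2=b^2$ is that of~\cite{Bo2,BBFJLS}.

\begin{theo}\label{theo:dihedral}
If $d\ge6$ is even and $a^2\neq b^2$, then $(\ZC_c,z)$ is equivalent to $\YC(d/2)/\mub_2$.
\end{theo}

\begin{proof}
For all these parameters, the family of $z$ is the set of characters of degree $2$ (see~\cite[\S5.A]{Bo1}). By Proposition~\ref{prop:sections}(b) and (c), we may assume that $b=0$. By~\eqref{eq:quotient}, the variety $\ZC_c$ is then the quotient of the space of type $I_2(d/2)$ with equal parameters by the diagram automorphism. This automorphism fixes $q$, $\eu$, $Q$ and changes the sign of the $\mathbf{a}_i$ (see~\cite[\S2]{Bo1}). The result follows from~\S\ref{sub:yd}.
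\end{proof}

With Proposition~\ref{prop:yd}, this gives the fifth and sixth rows of Table~\ref{table}.

\section{The types $H_3$ and $E_7$}

\boite{Throughout this section, $W$ is of type $H_3$ or $E_7$ and $c\neq0$. We denote by $z$ the point given by Corollary~\ref{coro:unique}.}

\begin{theo}\label{theo:orbifold}
The germ $(\ZC_c,z)$ is equivalent to $\CM^{2n}/\mub_2$. In particular, $z$ is the unique cuspidal point and its Lie algebra is $\spG_{2n}$.
\end{theo}

\begin{proof}
Let us first show that $z$ is fixed by $\SL_2$. The moment map vanishes at $z$, so the orbit of $z$ is isotropic in its leaf. The stabilizer contains $T$ and $\ZC_c$ is affine, so this orbit has dimension $0$ or $2$. In the second case the leaf has dimension at least $4$. Theorem~\ref{theo:bellamy} then gives a parabolic subgroup of rank at most $n-2$ having a cuspidal point with exactly two simple modules. But the irreducible factors of such a subgroup are of type $A$, $D_4$ or $D_5$. Only $D_4$ has a cuspidal point, and this point has three simple modules. So $z$ is fixed.

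Let $R$ be the completed local ring at $z$, and let $M$ be the completion of $e_\e\Hb_ce$. It is a Cohen-Macaulay $R$-module of rank $1$, on which $\SL_2$ acts. The longest element $w_0$ is $-\mathrm{Id}_V$, so $-1\in\SL_2$ acts on $\Hb_c$ by conjugation by $w_0$. As $n$ is odd, we have $\e(w_0)=-1$, and so
$$\text{\it $-1\in\SL_2$ acts by $1$ on $R$ and by $-1$ on $M$.}\leqno{(*)}$$
If $M$ were free, its fibre would be a representation of $\SL_2$ of dimension $1$, which contradicts $(*)$. So $M\not\simeq R$.

There are two simple modules at $z$. By~\eqref{eq:end}, the completion of $\Hb_ce$ therefore has exactly two indecomposable summands up to isomorphism, and these must be $R$ and $M$. Hence $B=\End_R(R\oplus M)$ is Morita equivalent to the completion of $\Hb_c$. It is Cohen-Macaulay over $R$ and has global dimension $\dim R$. By the Auslander-Buchsbaum formula~\cite[\S2]{IW}, every $B$-module which is maximal Cohen-Macaulay over $R$ is projective.

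Let $M^{(2)}$ be the reflexive square of $M$. As $\dim\CC=1$, the parameter $c$ is generic, so $M$ has finite order in the class group by Proposition~\ref{prop:sections}(d). On a variety with canonical singularities, a divisorial sheaf of finite order is Cohen-Macaulay~\cite[Corollary~5.25]{KM}. So the $B$-module $\Hom_R(R\oplus M,M^{(2)})=M^{(2)}\oplus M$ is projective. This means that $M^{(2)}$ is isomorphic to $R$ or to $M$. Since $M\not\simeq R$, we get
$$M^{(2)}\simeq R.$$

By complete reducibility, $M^{(2)}$ has an $\SL_2$-invariant generator. It makes $S=R\oplus M$ a normal local ring with an action of $\SL_2$, \'etale over $R$ in codimension $1$. By $(*)$, the covering involution is $-1\in\SL_2$. The natural map $S\rtimes\mub_2\to\End_R(S)=B$ is an isomorphism, because it is one in codimension $1$ and both sides are reflexive. So $S$ has finite global dimension, that is, $S$ is regular.

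Let $U$ be the tangent space of $\Spec S$. The $T$-fixed locus of $\Spec S$ is smooth with tangent space $U^T$. It is finite over that of $\Spec R$, which is a point. So $U^T=0$. The simple summands of the $\SL_2$-module $U$ therefore have even dimension, and $-1\in\SL_2$ acts on $U$ by $-\mathrm{Id}_U$. Finally, the Poisson bracket extends to $S$ and is non-degenerate in codimension $1$, hence everywhere. The equivariant formal Darboux theorem concludes the proof.
\end{proof}

\section{The type $F_4$}

\boite{Throughout this section, $W$ is of type $F_4$ and $a^2\neq b^2$.}

\subsection{The case where $ab=0$}

\begin{prop}\label{prop:triality}
If $ab=0$, then $\ZC_c$ has a unique $T$-fixed point $z_0$ with $\eu=0$, and $(\ZC_c,z_0)$ is equivalent to $X_0=\Omin(\soG_7)/\SG_3$.
\end{prop}

\begin{proof}
By~\eqref{eq:quotient}, we have $\ZC_c=\ZC_c(W')/\SG_3$, where $W'$ is of type $D_4$. The uniqueness follows from Corollary~\ref{coro:unique}. By Theorem~\ref{theo:d} and Proposition~\ref{prop:cover}, the germ of $\ZC_c(W')$ above $z_0$ is $\Omin(\soG_7)$. Its group of formal Poisson automorphisms is the semidirect product of $\mathrm{Aut}(\soG_7)=\mathbf{SO}_7$ and a pro-unipotent group. So, after conjugation, the reductive group $\SL_2\times\SG_3$ acts through $\mathbf{SO}_7$.

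The $T$-fixed point is isolated, so no long root is trivial on $T$. This leaves two possibilities for the Jordan type of $\SL_2$ on $\CM^7$, namely $(7)$ and $(5,1,1)$. The centralizer in $\mathbf{SO}_7$ is trivial in the first case, and is $\mathbf{S}(\mathbf{O}_1\times\mathbf{O}_2)\simeq\mathbf{O}_2$ in the second. As $\SG_3$ acts faithfully, we are in the second case and $\SG_3\to\mathbf{O}_2$ is the reflection representation. The action on $\soG_7$ is then the one of~\eqref{eq:x0}.
\end{proof}

A transposition fixes $\Omin(\soG_6)\subset\Omin(\soG_7)$, which has codimension $2$, and an element of order $3$ fixes $\Omin(\soG_5)$, which has codimension $4$. So $X_0$ has exactly one leaf of codimension $2$. It is of type $A_1$, and its closure is unibranch at the vertex. Moreover, the minimal orbit of $\soG_7$ has trivial $H^2(-,\ZM)$. Hence $H^2(X_0^{\mathrm{reg}},\CM)=0$, the completed local ring of $\Omin(\soG_7)$ is factorial, and that of $X_0$ has a torsion class group.

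\begin{lem}\label{lem:x0}
Let $\widetilde X$ be a $\mathbb{Q}$-factorial terminalization of $X_0$. At any singular point, $\widetilde X$ is equivalent to $\XC$.
\end{lem}

\begin{proof}
By the above and~\S\ref{sub:term}, the base of the deformation $(\widetilde X_\l)$ is a line. So $\widetilde X_\l$ is affine for $\l\neq0$, and these varieties are permuted transitively by $\CM^\times$.

The zero fibre of the moment map on $\CM^2\otimes\CM^7$ has codimension $3$. So the three equations in the definition of $X_0$ form a regular sequence, and $X_1$ is a filtered Poisson deformation of $X_0$. By Proposition~\ref{prop:cubic}(c), it is not isomorphic to $X_0$. Hence $X_1\simeq\widetilde X_\l$ for some $\l\neq0$, by (N2). Thus the only singularity of $\widetilde X_\l$, for any $\l\neq0$, is $\XC$. We conclude by (N3) and Lemma~\ref{lem:moser}.
\end{proof}

\subsection{The case where $ab\neq0$}

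\begin{theo}\label{theo:f4}
If $ab(a^2-b^2)\neq0$, then $\ZC_c$ has a unique cuspidal point, where it is equivalent to $\XC$.
\end{theo}

\begin{proof}
Let $\FC$ be the set of characters vanishing on all reflections. It consists of five characters $\rho$, $\chi_6$, $\chi_6'$, $\chi_{12}$ and $\chi_{16}$, where $\rho$ is the character of degree $4$ of the quotient $\SG_3\times\SG_3$ of $W$. For every other character, $\sum_sc_s\chi(s)$ is a non-zero multiple of $a$, $b$, $a+b$ or $a-b$ (see~\cite{GP}).

The character $\rho$ is rigid for all $c$. Indeed, the reflections lying above a given transposition have four orthogonal roots, and the sum of the three transpositions of $\SG_3$ acts by $0$ on its reflection representation. The character table gives
$$\rho\cdot\det\nolimits_V(1-w)=2\rho-2\chi_{16}+\chi_6+\chi_6'+\chi_{12}.$$
By Proposition~\ref{prop:rigid} and~\eqref{eq:euler}, the set $\FC$ is a $c$-family whenever $ab(a^2-b^2)\neq0$, and $z_\rho$ is then the unique cuspidal point. In particular, $\FC$ is a generic family. By Proposition~\ref{prop:sections}, it is enough to show that $(\Zt_{c_0},\sigma_\FC(c_0))$ is equivalent to $\XC$ for $c_0=(1,0)$. This point is singular by Proposition~\ref{prop:sections}(a), and it lies above the point $z_0$ of Proposition~\ref{prop:triality}.

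Let $R$ be the completed local ring at $z_0$, which is also that of $X_0$, and let $\mathfrak p$ be the prime ideal of the leaf of codimension $2$. Let $Y\to\Spec R$ be the base change of either $\Zt_{c_0}$ or $\widetilde X$. It is projective and crepant, and $Y$ is terminal. A crepant exceptional divisor over a symplectic singularity dominates a leaf of codimension $2$. So $Y$ has exactly one exceptional divisor $E$, the one which resolves the $A_1$-singularity along $\mathfrak p$. As the class group of $R$ is torsion, a relatively ample divisor is $\mathbb{Q}$-linearly equivalent to a multiple of $E$, which must be negative. Therefore
$$Y=\Proj\bigoplus_{j\ge0}\mathfrak p^{(j)}$$
in both cases. So $(\Zt_{c_0},\sigma_\FC(c_0))$ is equivalent to a singular germ of $\widetilde X$, and Lemma~\ref{lem:x0} applies.
\end{proof}

With Proposition~\ref{prop:cubic}, this gives the ninth and tenth rows of Table~\ref{table}. For generic $c$, the spaces of the proper parabolic subgroups are smooth by~\S\ref{sub:b}, so the cuspidal point is the only singular point of $\ZC_c$.

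\section{The remaining cases}

\boite{Throughout this section, $W$ is of type $F_4$, $H_4$, $E_6$ or $E_8$, and $c$ is constant and non-zero.}

The case $a=-b$ in type $F_4$ reduces to this one by twisting by a linear character. Let $z$ be the singular point given by Corollary~\ref{coro:unique}. We have $z=z_\chi$ for $\chi=\Lambda^{n/2}V$, because $\chi\e=\chi$. The next result completes the proof of the Main Theorem.

\begin{theo}\label{theo:rest}
The point $z$ is the unique cuspidal point of $\ZC_c$. It lies in the closure of a singular leaf, of dimension $8$ in type $E_8$ and of dimension $4$ otherwise. Its Lie algebra is not simple.
\end{theo}

\begin{proof}
By the previous sections, a non-trivial proper parabolic subgroup with a cuspidal point must be of type $B_2$ in $F_4$; $I_2(5)$ or $H_3$ in $H_4$; $D_4$ in $E_6$; and $D_4$, $E_6$ or $E_7$ in $E_8$. Such a point supports at most $3$, $2$, $3$ and $5$ simple modules respectively, whereas $z$ supports at least $11$, $16$, $5$ and $17$. So $z$ is cuspidal by Theorem~\ref{theo:bellamy}. It is the only cuspidal point by Corollary~\ref{coro:unique}.

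We now apply Proposition~\ref{prop:rigid} to the following parabolic subgroups and rigid characters (see~\cite{BT}). In type $F_4$, take $W'$ of type $B_2$ and $\rho$ linear, different from $1$ and $\e$. In type $H_4$, take $W'$ of type $I_2(5)$ and $\rho$ of degree $2$, different from the reflection character. In types $E_6$ and $E_8$, take $W'$ of type $D_4$ and $\rho$ of degree $2$. Set
$$P(u)=\frac1{|W'|}\sum_{w\in W'}\rho(w)\det\nolimits_{V'}(1-w)\det\nolimits_{V'}(1+uw).$$
In the two dihedral cases, summing over the rotations gives $P(u)=-u$. In type $D_4$, three classes contribute, with $1$, $12$ and $32$ elements, and
$$P(u)=\tfrac16(1-u)^4+\tfrac12(1+u^2)^2-\tfrac23(1-u)(1-u^3)=2u^2.$$
The sum in Proposition~\ref{prop:rigid} is $|W'|$ times the coefficient of $u^{n/2}$ in $(1+u)^{\dim V^{W'}}P(u)$. It is non-zero in all four cases, which proves the second statement.

Assume finally that $\gG=\mG/\mG^2$ is simple, and let $R$ be the completed local ring at $z$. By Levi's theorem, $\gG$ lifts to a Lie subalgebra of the maximal ideal of $R$. So $R$ is a Poisson quotient of the completion of $\CM[\gG^*]$. The invariants of positive degree are Poisson central, so they vanish in $R$. Thus $R$ is the completion of a nilpotent orbit closure of dimension $2n$. This closure contains no orbit of codimension $2$, by~\eqref{eq:codim2}. It contains an orbit of dimension $4$ (and then $2n\ge8$) or an orbit of dimension $8$ (and then $2n=16$).

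Only $\slG_3$ and $\spG_4$ have a nilpotent orbit of dimension $4$. Their only orbit of dimension at least $8$ is the regular orbit of $\spG_4$, whose closure contains an orbit of codimension $2$. Only $\slG_5$ and $\soG_7$ have nilpotent orbits of both dimensions $8$ and $16$, and in both cases the closure of the second contains an orbit of dimension $14$. This is a contradiction.
\end{proof}

\end{document}
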